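\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Lin}{\mathcal{L}^{\mathrm{in}}}
\newcommand{\Lfin}{\mathcal{L}^{\mathrm{fin}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{SLE Martingales, Sharp Moments and the Law of the Hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyt\"ol\"a and Kemppainen computed moments of the final SLE map from a
Virasoro module of local martingales, for irrational $\kappa$ and subject to
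integrability. We show that, in both their reversibility and duality setups,
a polynomial of degree $n$ is integrable exactly when $\kappa<8/(n+1)$. Their
formula then holds for rational $\kappa$ too. A deformed formula holds for all
$\kappa<8$ and all degrees. It shows that the law of the capacity determines
the law of the hull, which the polynomial martingales alone do not. For
chordal SLE the moments given the capacity are explicit polynomials, and this
gives a meaning to the original formula beyond its blow-up.
\end{abstract}

\section{Introduction}

Schramm-Loewner Evolutions (SLEs) describe interfaces of critical planar
models by growing them from one end. The growth is recorded by a conformal map
\[
g_t(z)=z+\sum_{m\ge2}g_{-m}(t)\,z^{1-m}.
\]
Once the curve has reached its target, the coefficients of the final map are
coordinates for the enclosed region, the hull. The first of them is the
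half-plane capacity. Their joint moments are basic observables of the whole
curve, related in conformal field theory to descendants of the identity at a
boundary point.

Two symmetries are hard to see in this description. Reversibility exchanges
the ends of the curve, and duality relates the parameters $\kappa$ and
$16/\kappa$. Reversibility was proved by Zhan \cite{Z1} for $\kappa\le4$ and by
Miller and Sheffield \cite{MS3} for $4<\kappa<8$. Exact forms of duality are
due to Zhan \cite{Z2}, Dub\'edat \cite{D09} and Miller and Sheffield
\cite{MS1}. For recent approaches see \cite{LY,CG,X}. These theorems identify
one law with another, but do not say which moments are finite or what their
values are.

Such questions go back to the earlier algebraic approach of Kyt\"ol\"a and
Kemppainen \cite{KK}, which builds on \cite{BB,Ky}. Give $g_{-m}$ the degree
$m$. For irrational $\kappa$, they showed that every polynomial in the
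coefficients is the final value of an explicit local martingale. Its expected
value is then the initial value, provided that the martingale is closable. For
chordal SLE and degree $n$ this holds when $\kappa<8/(n+1)$. In their duality
setup, integrability remained a hypothesis. Kemppainen \cite{Ke} gave a
recursion for the chordal moments in the same range. He closed with two
problems: to compute moments weighted by an exponential of the capacity and,
following Smirnov, to interpret the moment formulas beyond the value of
$\kappa$ at which they blow up.

This article finds the exact range of the formula of \cite{KK} and then goes
beyond it. We work with the SLE${}_\kappa(\underline\rho)$ processes,
$0<\kappa<8$, whose force points lie between the two ends of the curve.
Theorem~\ref{thm:sharp} shows that \emph{every} polynomial of degree $n$ has a
tail of order $t^{-(8/\kappa-1)/n}$. So $\kappa<8/(n+1)$ is necessary and
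sufficient, and in this range the formula needs no further hypothesis.
Theorem~\ref{thm:dual} proves the same for both processes of the duality setup.
Theorem~\ref{thm:cond} answers Smirnov's question by computing all chordal
moments at fixed capacity. Theorem~\ref{thm:law} gives the exponentially
weighted moments for every $\kappa$ and every degree, and reduces the law of
the hull to that of its capacity. Proposition~\ref{prop:counter} shows that the
polynomial martingales by themselves cannot determine the law.

We borrow several ideas. Conditioning on the capacity and then commuting the
two ends is the strategy of Lawler and Yearwood \cite{LY}, and the commutation
relation is Dub\'edat's \cite{D07}. Ward identities were used to determine
moments of random loops in \cite{CP,BJ}. The exponential of the capacity plays
the role of a Whittaker vector, as in \cite{Ga}.

\section{Schramm-Loewner Evolutions and the size of the hull}

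Fix $0<\kappa<8$ and put
\[
\alpha=\frac8\kappa-1,\qquad c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.
\]
Start from points $x_M\le\dots\le x_1\le x_0$ with $x_M<x_0$. The Loewner
equation is $\partial_tg_t=2/(g_t-X^0_t)$, with hulls $K_t$, and
\[
\ud X^0_t=\sqrt\kappa\,\ud B_t+\sum_{i=1}^M\frac{\rho_i\,\ud t}{X^0_t-X^i_t},
\qquad \ud X^i_t=\frac{2\,\ud t}{X^i_t-X^0_t}\quad(i\ge1).
\]
We call this process, and also its mirror image, \emph{admissible} if
\[
\rho_1+\dots+\rho_j>-2\quad(j<M),\qquad \rho_1+\dots+\rho_M=\kappa-6 .
\]
The second condition makes it an SLE from $x_0$ to $x_M$ for which $\infty$ is
an ordinary boundary point \cite{SW}. The case $M=1$ is chordal SLE.

We stop at the first time $\tau$ when $X^0=X^M$, so that all the points have
merged. Up to $\tau$ there is a solution, unique in law and Markovian, for
which the equations hold in integrated form and $X^0_t=X^1_t$ only on a null
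set of times \cite[Section 2.2]{MS1}.

We measure the size of the process by
\[
R_t=\sqrt t+\sup_{s\le t}\max_i|X^i_s| .
\]
The hull $K_t$ lies in the disc of radius $CR_t$ about $0$, and
$|g_{-m}(t)|\le C_mR_t^m$ \cite[Sections 3.4 and 4.1]{L}. Recall that
$g_{-2}(t)=2t$. Let $\sigma_r$ be the first time when $X^0-X^M\ge r$.

\begin{lem}\label{lem:size}
Let the initial points lie in $[0,1]$. Then $\tau<\infty$ almost surely, and
for $r,p\ge1$ and $t\ge0$,
\[
\PR[R_\tau>r]\le Cr^{-\alpha},\qquad \|R_{t\wedge\tau}\|_{L^p}\le C(p+t),
\]
where $C$ depends only on $\kappa$ and the weights. Moreover
$\inf_{r\ge1}r^\alpha\,\PR[\sigma_r<\tau]>0$.
\end{lem}

\begin{proof}
Put $\xi=X^0-X^M$ and $\eta=X^1-X^M$, so that $0\le\eta\le\xi$. Summation by
parts gives
\[
\sum_{i=1}^M\frac{\rho_i}{X^0-X^i}=\frac{\kappa-6}{\xi}
+\sum_{j<M}(\rho_1+\dots+\rho_j)
\Big(\frac1{X^0-X^j}-\frac1{X^0-X^{j+1}}\Big).
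\]
The differences on the right are nonnegative and add up to $-\dot\eta/2$. Thus
$\eta$ is nonincreasing, and for a constant $A$,
\begin{equation}\label{eq:xi}
\ud\xi=\sqrt\kappa\,\ud B+\frac{\kappa-4}{\xi}\,\ud t+\beta_t\,\ud\eta,
\qquad|\beta_t|\le A .
\end{equation}
For $0<\gamma\le1$ the finite variation part of $\ud\xi^\gamma$ is
\begin{equation}\label{eq:power}
-\tfrac\kappa2\gamma(\alpha-\gamma)\,\xi^{\gamma-2}\,\ud t
+\gamma\xi^{\gamma-1}\beta_t\,\ud\eta ,
\end{equation}
and the last term is at most $-A\,\ud\eta^\gamma$ in absolute value.

If $\alpha\le1$, put $S^\pm=\xi^\alpha\pm A\eta^\alpha$. If $\alpha>1$, put
$S^\pm=(\xi\pm A\eta)_+^\alpha$. Then $S^+$ is a local supermartingale, and
$S^-$ is a local submartingale while it is positive. For $\alpha\le1$ this is
\eqref{eq:power}. For $\alpha>1$ we have $\kappa<4$, and with
$\zeta=\xi\pm A\eta$ the finite variation part of $\ud\zeta^\alpha$ is
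\[
\alpha\zeta^{\alpha-1}
\big[(\kappa-4)(\xi^{-1}-\zeta^{-1})\,\ud t+(\beta_t\pm A)\,\ud\eta\big],
\]
which has the required sign. Write $\xi^*=\sup_{t<\tau}\xi_t$. The
supermartingale $S^+$ gives $\PR[\xi^*\ge r]\le Cr^{-\alpha}$.

Now take $\gamma=\frac12\min(\alpha,1)$ and
$J^r_t=\int_0^t\xi^{\gamma-2}\mathbf 1_{\{\xi<r\}}\,\ud s$. By
\eqref{eq:power} and the It\^o--Tanaka formula,
\[
(\xi\wedge r)^\gamma+A\eta^\gamma+\tfrac\kappa2\gamma(\alpha-\gamma)J^r
\]
is a nonnegative local supermartingale. At any stopping time, the conditional
expectation of the future increase of $J^r$ is therefore at most
$C(\xi\wedge r)^\gamma$. Garsia's lemma \cite[Chapter VI]{DM} turns this into
\begin{equation}\label{eq:garsia}
\|J^r_\tau\|_{L^p}\le Cp\,\|(\xi^*\wedge r)^\gamma\|_{L^p}.
\end{equation}
On $\{\xi^*<r\}$ we have $\tau\le r^{2-\gamma}J^r_\tau$, so $\tau<\infty$.

Let $\ell_t=x_M-X^M_t=\int_0^t2\,\ud s/\xi_s$. Since
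$2t\le\ell_t\sup_{s\le t}\xi_s$, we have
$R_t\le C(1+\ell_t+\sup_{s\le t}\xi_s)$. On $\{\xi^*<r\}$ we have
$\ell_\tau\le2r^{1-\gamma}J^r_\tau$. Choosing $p>\alpha/\gamma$ in
\eqref{eq:garsia} gives
\[
\PR[\ell_\tau>r,\ \xi^*<r]\le Cr^{-\gamma p}\,
\EX[(\xi^*\wedge r)^{\gamma p}]\le Cr^{-\alpha},
\]
and the first bound follows. For the second, use $\ell_t\le2J^1_\tau+2t$,
\eqref{eq:garsia} with $r=1$, and the inequality
$\xi_t\le1+A+\sqrt\kappa|B_t|+2\ell_t$ from \eqref{eq:xi}.

Finally, if $S^-_0>0$, optional stopping gives
$r^\alpha\PR[\sigma_r<\tau]\ge S^-_0$ for $r>1$. In general, $\xi$ reaches any
given level with positive probability. This follows from Girsanov's theorem,
since the drift is bounded while $X^0-X^1$ is bounded below. At a high enough
level $S^->0$, because $\eta\le1$.
\end{proof}

Other initial points are covered by translation and scaling.

\section{The Virasoro module and its final values}\label{sec:vir}

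Let $f(z)=z+\sum_{m\ge2}f_{-m}z^{1-m}$ be a formal series, with Schwarzian
derivative $Sf$. The variable $f_{-m}$ has degree $m$, and each $x_i$ has
degree $1$. For a polynomial $P$ in the $f_{-m}$, we write $P(g)$ for its value
at the coefficients of $g$. For $k\in\mathbb Z$ set
\[
a_k(w)=\Res_z\frac{z^{k+1}f'(z)^2}{f(z)-w},\qquad
b_k=a_k\circ f-z^{k+1}f'=\sum_{m\ge2}b_{k,m}z^{1-m}.
\]
Thus $a_k$ is the polynomial part of $(z^{k+1}f')\circ f^{-1}$, and $b_{k,m}$ is
a homogeneous polynomial of degree $k+m$.

Put $\rho_0=2$. The partition function is
$Z=\prod_{i<j}|x_i-x_j|^{\rho_i\rho_j/2\kappa}$. The conformal weight at $x_i$
is $\rho_i(\rho_i+4-\kappa)/4\kappa$, which equals
$-\sum_{j\ne i}\rho_i\rho_j/4\kappa$. With these data the operators of
\cite[Section 3]{KK} become $\sL_{-k}=\Lfin_{-k}+\sV[a_k]$, where
\begin{align*}
\Lfin_{-k}&=\frac c{12}\Res_z z^{k+1}Sf(z)
+\sum_{m\ge2}b_{k,m}\frac{\partial}{\partial f_{-m}},\\
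\sV[a]&=\sum_ia(x_i)\frac{\partial}{\partial x_i}
+\sum_{i<j}\frac{\rho_i\rho_j}{4\kappa}
\Big(2\,\frac{a(x_i)-a(x_j)}{x_i-x_j}-a'(x_i)-a'(x_j)\Big).
\end{align*}
They satisfy the Virasoro relations with central charge $c$, and they preserve
the kernel of the It\^o generator of $(X^0,\dots,X^M;g)$ \cite{Ky}. This does
not depend on the order of the points on the line. Note that the operators
depend on the process only through $c$ and the numbers $\rho_i\rho_j/\kappa$.

For a word $\bk=(k_1,\dots,k_j)$ of nonnegative integers, write
$\sL_\bk=\sL_{-k_1}\cdots\sL_{-k_j}$ and $|\bk|=\sum k_i$. Then
$\varphi_\bk=\sL_\bk1$ is a homogeneous polynomial of degree $|\bk|$, and a
local martingale.

We need two restrictions of $\varphi_\bk$. First, let some of the points merge.
The terms of $\sV[a]$ within a cluster then vanish, and the restricted operator
is that of the smaller configuration with the weights in each cluster added. By
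induction, on $x_0=\dots=x_M$ the function $\varphi_\bk$ equals
$P_\bk=\Lfin_\bk1$, a polynomial in $f$ alone. In the same way, the
$\Lfin_{-k}$ inherit the Virasoro relations.

Second, at $f(z)=z$ and for $k\ge0$ we have $Sf=b_k=0$ and $a_k=w^{k+1}$. So
the initial value of $\varphi_\bk$ is $\Lin_\bk1$, where
$\Lin_{-k}=\sV[w^{k+1}]$. The formula of \cite{KK} equates the two ends:
\begin{equation}\label{eq:KK}
\EX\big[(\Lfin_\bk1)(g_\tau)\big]=\Lin_\bk1 .
\end{equation}
Let $\sP$ be the span of the $P_\bk$. For rational $\kappa$ it may miss some
polynomials, but only those of high degree.

\begin{lem}\label{lem:span}
The space $\sP$ contains all polynomials of degree less than $\alpha$. For
irrational $\kappa$ it contains all polynomials.
\end{lem}

\begin{proof}
Since $Sf=O(z^{-4})$, we have $\Lfin_n1=0$ for $n\ge-1$. So $\sP$ is a nonzero
graded quotient of the vacuum module $V_c$. The dimension of $V_c$ in degree
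$n$ is the number of partitions of $n$ into parts at least $2$. This is also
the number of monomials of degree $n$.

The module $V_c$ is irreducible unless $c=13-6(p/q+q/p)$ with coprime
$p,q\ge2$. In that case its maximal proper submodule starts in degree
$(p-1)(q-1)$ \cite{FF,GK}. As $c=13-6(\kappa/4+4/\kappa)$, we may then take
$\kappa=4p/q$, and
\[
\alpha=2q/p-1\le q-1\le(p-1)(q-1).\qedhere
\]
\end{proof}

\section{Exactly which moments exist}

An example shows what has to be ruled out. For chordal SLE from $x$ to $y$ one
has $P_{(4)}=-c\,(5f_{-4}+f_{-2}^2)$, and \eqref{eq:KK} reads
\[
\EX[5g_{-4}+g_{-2}^2]=\frac{(x-y)^4}{2(8-3\kappa)} .
\]
There is no pole at $\kappa=8/5$, where $\EX[g_{-2}^2]$ blows up. One might
suspect that this combination stays integrable for larger $\kappa$. We show
that no such cancellation ever happens. Let $\|Q\|$ be the largest modulus of a
coefficient of the polynomial $Q$.

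\begin{lem}\label{lem:anti}
For each $n\ge2$ there is $\epsilon>0$ with the following property. If $x_M=0$,
$x_0=1$ and $x_1\le\epsilon$, then every polynomial $Q$ of degree at most $n$
satisfies $\PR[\,|Q(g_\tau)|\ge\epsilon\|Q\|\,]\ge\epsilon$.
\end{lem}

\begin{proof}
Write $\pi(g)=(g_{-2},\dots,g_{-n})$. Drive the Loewner equation by the
constant $j$ for a time $t_j$, successively for $j=1,\dots,n-1$. The map
$(t_j)\mapsto\pi(g)$ has Jacobian matrix $(2j^{m-2})$ at the origin, which is
invertible. The vectors obtained from small positive $t_j$ therefore include an
open set. Choose finitely many of them on which no nonzero polynomial of degree
at most $n$ vanishes identically. By compactness there is $\delta_0>0$ such
that every such $Q$ satisfies $|Q|\ge\delta_0\|Q\|$ on the
$\delta_0$-neighbourhood of one of the chosen vectors. It suffices to bound
below the probability that $\pi(g_\tau)$ lies in the neighbourhood of a given
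chosen vector $v$.

The vector $\pi(g_t)$ solves a triangular system of differential equations,
polynomial in the driving function. Changing a bounded driving function on a
short set of times thus changes $\pi$ little. Fix a small $\delta>0$. In the
driving function for $v$, replace the jumps by steep linear pieces, and append
a rapid linear descent that stops at distance $\delta/2$ from the image of $0$.

Every continuous driving function in a thin tube about this path keeps $\xi$
above some $\delta'>0$. It ends with $\xi<\delta$ and with $\pi(g)$ within
$\delta_0/2$ of $v$. If $x_1\le\delta'/2$, then $X^0-X^1\ge\delta'/2$ in the
tube, because $\eta$ is nonincreasing. The drift is then bounded, and by
Girsanov's theorem the probability of the tube is bounded below.

Afterwards, Lemma~\ref{lem:size} applies at scale $\delta$. With probability at
least $1/2$, the process ends within time $C\delta^2$ and $X^0$ moves by at
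most $C\delta$. For small $\delta$ this changes $\pi(g)$ by less than
$\delta_0/2$.
\end{proof}

Let $P$ have degree $n\ge2$ and top homogeneous part $P_n$. The upper bound
$\PR[|P(g_\tau)|>t]\le Ct^{-\alpha/n}$ is immediate from Lemma~\ref{lem:size}.

For the lower bound, condition on the process up to $\sigma=\sigma_r<\tau$. Let
$\hat g$ be the final map of the remaining process, translated and scaled so
that its extreme points are $0$ and $1$. Then
\[
g_\tau(z)=g_\sigma(z)+\sum_{m\ge2}r^m\hat g_{-m}\,
\big(g_\sigma(z)-X^M_\sigma\big)^{1-m}.
\]
So $g_{-m}(\tau)$ is $r^m\hat g_{-m}$ plus an affine function of the lower
coefficients of $\hat g$. It follows that $P(g_\tau)=r^nQ(\hat g)$, where $Q$
is known at time $\sigma$ and has top part $P_n$. In particular
$\|Q\|\ge\|P_n\|$. The rescaled position of $X^1$ is at most $\eta_0/r$. For
large $r$, Lemmas~\ref{lem:anti} and~\ref{lem:size} give
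\[
\PR\big[\,|P(g_\tau)|\ge\epsilon\|P_n\|r^n\big]
\ge\epsilon\,\PR[\sigma_r<\tau]\ge C^{-1}r^{-\alpha}.
\]

Finally, if $|\bk|<\alpha$, the local martingale $\varphi_\bk$ is dominated by
the integrable variable $CR_\tau^{|\bk|}$, so \eqref{eq:KK} holds. Together with
Lemma~\ref{lem:span}, this proves our first result.

\begin{thm}\label{thm:sharp}
For any admissible SLE and any polynomial $P$ of degree $n\ge2$, there is $C$
such that, for all large $t$,
\[
C^{-1}t^{-\alpha/n}\le\PR[\,|P(g_\tau)|>t\,]\le Ct^{-\alpha/n}.
\]
Thus $P(g_\tau)$ is integrable if and only if $\kappa<8/(n+1)$. In that case,
whether or not $\kappa$ is rational, $P$ is a linear combination of the $P_\bk$
with $|\bk|\le n$, and its expected value is given by \eqref{eq:KK}.
\end{thm}

\section{Setup for reversibility at fixed capacity}

Consider chordal SLE from $x$ to $y$ and from $y$ to $x$. We will see that the
capacity alone is responsible for the divergences.

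For both processes, $\xi/\sqrt\kappa$ is a Bessel process of dimension
$2-\alpha$. With $\nu=\alpha/2$, the time $\tau$ has density
\begin{equation}\label{eq:density}
\theta(u,x-y)=\frac1{\Gamma(\nu)}\Big(\frac{(x-y)^2}{2\kappa}\Big)^{\nu}
u^{-1-\nu}e^{-(x-y)^2/2\kappa u}.
\end{equation}
Condition on the value of $\tau$, and let $u$ denote the remaining time. By the
Markov property, this is the Doob transform by $\theta$. For the process driven
by $x$, the drift becomes $2/(x-y)-(x-y)/u$.

Write $x=s+q$ and $y=s-q$. Let $\sE(a)$ be the derivation in the variables
$f_{-m}$ defined by $\sE(a)f=2/(f-a)$, and let
$\sE_\pm=\frac12(\sE(x)\pm\sE(y))$. The generators of the two conditioned
processes are $\sS+\sO$ and $\sS-\sO$, where
\begin{align*}
\sS&=\sT-u^{-1}N,&
\sT&=\tfrac\kappa8(\partial_s^2+\partial_q^2)+q^{-1}\partial_q+\sE_+,\\
N&=q\partial_q+u\partial_u,&
\sO&=\tfrac\kappa4\partial_s\partial_q-\tfrac qu\,\partial_s+\sE_- .
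\end{align*}

We look for a polynomial killed by both generators. Give $u$ the degree $2$.
The operator $\sT$ preserves polynomials in $s,q^2,u,f$ and lowers the degree
by $2$. The operator $N$ is invertible on those divisible by $u$. For a
polynomial $P(f)$ define
\begin{equation}\label{eq:psi}
\psi_P=\sum_{j\ge0}(N^{-1}u\sT)^jP .
\end{equation}
The $j$th term is divisible by $u^j$ and has degree at most $\deg P$, so the
sum is finite. By construction $\sS\psi_P=0$, and $\psi_P=P$ at $u=0$.

To see that $\sO\psi_P=0$ as well, we use the commutation relation
\begin{equation}\label{eq:comm}
[\sS,\sO]=q^{-2}\sO ,
\end{equation}
which is checked as follows. The terms without $\sE_\pm$ contribute
$q^{-2}(\frac\kappa4\partial_s\partial_q-\frac qu\partial_s)$. The terms with
both $\kappa$ and $\sE_\pm$ cancel, because
$\partial_q\sE_\pm=\partial_s\sE_\mp$. What remains is the derivation
$q^{-1}(\partial_s\sE_+)+[\sE_+,\sE_-]$. Put $w=f-s$ and $\Delta=w^2-q^2$, so
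that $\sE_+f=2w/\Delta$ and $\sE_-f=2q/\Delta$. The remaining derivation sends
$f$ to
\[
\frac{2(w^2+q^2)}{q\Delta^2}-\frac{4q}{\Delta^2}=\frac2{q\Delta}
=q^{-2}\sE_-f .
\]

Since $\partial_s\psi_P$ is divisible by $u$, we can write $\sO\psi_P=q\chi$
with $\chi$ a polynomial in $s,q^2,u,f$. By \eqref{eq:comm} we have
$(\sS-q^{-2})(q\chi)=0$, that is,
\[
(N+1)\chi=u\Big(\sT+\frac{\kappa}{4q}\,\partial_q\Big)\chi .
\]
The part of $\chi$ of lowest order in $u$ is killed by the injective operator
$N+1$. Hence $\chi=0$.

So $\psi_P$ is a local martingale for both conditioned processes, with final
value $P(g_\tau)$. It is dominated by a power of $C(1+R_\tau)$. By the second
bound in Lemma~\ref{lem:size}, $R_\tau$ has all moments conditionally on
$\tau$, almost surely. Therefore $\EX[P(g_\tau)\mid\tau]$ is the initial value
of $\psi_P$. For example,
\begin{align*}
\EX[g_{-3}^2\mid\tau]&=(x+y)^2\tau^2+\tfrac\kappa3\tau^3,\\
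\EX[g_{-4}\mid\tau]&=\tfrac12(x+y)^2\tau+\tfrac16(x-y)^2\tau
+\tfrac{\kappa-4}3\tau^2 .
\end{align*}

In general, write $\EX[P(g_\tau)\mid\tau]=\sum_j\gamma_j\tau^j$. The same result
for $|P|^2$ bounds $\EX[\,|P(g_\tau)|\mid\tau]$ by a power of $C(1+\tau)$. For
large $\operatorname{Re}\mu$ we may thus integrate against \eqref{eq:density}:
\begin{equation}\label{eq:mellin}
\EX[P(g_\tau)\,\tau^{-\mu}]=\sum_j\gamma_j
\Big(\frac{(x-y)^2}{2\kappa}\Big)^{j-\mu}
\frac{\Gamma(\nu-j+\mu)}{\Gamma(\nu)} .
\end{equation}
The right side is meromorphic in $\mu$. If $\nu$ is not an integer, it is
regular at $\mu=0$, with value
\begin{equation}\label{eq:value}
\sum_j\gamma_j\prod_{i=1}^j\frac{(x-y)^2}{8-(2i+1)\kappa}.
\end{equation}
For $P=P_\bk$, both \eqref{eq:value} and $\Lin_\bk1$ are rational functions of
$\kappa$. They agree for small $\kappa$ by Theorem~\ref{thm:sharp}, and hence
identically. We have proved the following.

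\begin{thm}\label{thm:cond}
Let $0<\kappa<8$ and let $P$ be any polynomial. For chordal SLE between $x$ and
$y$, in either direction, $\EX[P(g_\tau)\mid\tau]$ is the value of
\eqref{eq:psi} at $u=\tau$ and $f(z)=z$. It is a polynomial in $\tau,x,y$ and
$\kappa$.

The function $\mu\mapsto\EX[P(g_\tau)\tau^{-\mu}]$ extends meromorphically to
$\mathbb C$. If $\kappa\notin\{8/3,8/5,8/7,\dots\}$, it is regular at $\mu=0$.
With the expected value understood as this value at $\mu=0$, formula
\eqref{eq:KK} holds for every word $\bk$.
\end{thm}

The exceptions are necessary. At $\kappa=8/(2j+1)$, the function
\eqref{eq:mellin} for $P=f_{-2}^j$ has a pole at $\mu=0$.

\section{Setup for duality}

Fix $\kappa<4$, $\kappa^*=16/\kappa$ and points $U_0<Y_0<V_0<X_0$. We recall
the two processes compared in \cite[Section 5]{KK}.

The first is an SLE${}_\kappa$ from $X_0$, with weights $\frac\kappa2-4$,
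$-\frac\kappa2$ and $\kappa-2$ at $U_0,Y_0,V_0$. The partial sums are
$\kappa-2$, $\frac\kappa2-2$ and $\kappa-6$. It is therefore admissible, and
Theorem~\ref{thm:sharp} applies.

The second is an SLE${}_{\kappa^*}$ glued from two stages. The first stage
starts from $Y_0$, with weights $\kappa^*-2$, $\frac{\kappa^*}2-4$ and
$-\frac{\kappa^*}2$ at $U_0,V_0,X_0$. It is reflected at $V$ in the usual way,
and runs until the time $\tau^*$ when $Y,V,X$ have merged. Its four weights,
counting the weight $2$ of the driving point, are $-4/\kappa$ times those of
the first process. Hence it has the same local martingales $\varphi_\bk$. The
second stage continues from $Y_{\tau^*}$, with weight $-2$ at $U_{\tau^*}$ and
weight $\kappa^*-4$ immediately to the right of the driving point. It ends on
reaching $U$.

We first show that the first stage is small. Put
\[
a=Y-U,\quad b=X-Y,\quad D=a+b,\quad\eta=X-V,\quad\zeta=b+A^*\eta,
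\]
where $A^*=\kappa^*/4-2>-1$. Then $\eta$ is nonincreasing, $0\le\eta\le b$ and
$\zeta\ge0$. Since $\kappa^*-2=2\alpha$, the equations of motion give
\[
\ud\zeta=-\sqrt{\kappa^*}\,\ud B-\Big(\frac2b+\frac{2\alpha}a\Big)\ud t,
\qquad\ud D=\frac{2D}{ab}\,\ud t .
\]
The finite variation part of $\ud(\zeta D^{\alpha-1})$ is therefore
\[
-\big(D^{\alpha-1}-(\alpha-1)A^*\eta\,D^{\alpha-2}\big)\,\ud D .
\]
Here $D$ increases and $\eta$ is bounded. Once $D$ exceeds a suitable constant,
$\zeta D^{\alpha-1}+D^\alpha/2\alpha$ is a nonnegative local supermartingale.
It follows that $\EX[D_{\tau^*}^\alpha]<\infty$. Also $D_t^2\ge16t$, and the
interval $[U_t,X_t]$ increases and contains all the points. So $\tau^*<\infty$,
and the size of the first stage satisfies $\EX[R_{\tau^*}^\alpha]<\infty$.

For the second stage we use a known result. In the coordinates given by
$g_{\tau^*}$, this stage is an SLE${}_{\kappa^*}(\kappa^*-4)$ from $Y_{\tau^*}$
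to $U_{\tau^*}$ \cite{SW}. Its boundary on the side of the force point is an
SLE${}_\kappa(\frac\kappa2-2)$ from $U_{\tau^*}$ to $Y_{\tau^*}$, whose force
point is next to its starting point, on the side facing the hull. This is the
form of duality conjectured in \cite{D05}; see \cite[Section 5]{Z2} and
\cite[Theorem 1.4]{MS1}. We may thus replace the second stage by the admissible
SLE${}_\kappa$ from $U_{\tau^*}$ with $M=2$, $x_1=x_0$ and
$(\rho_1,\rho_2)=(\frac\kappa2-2,\frac\kappa2-4)$.

Let $g^*$ be the final map of the glued process, and let $P$ have degree
$n\ge2$. Given the first stage, the size of the second exceeds $r$ with
probability at most $C(1+R_{\tau^*})^\alpha r^{-\alpha}$, by
Lemma~\ref{lem:size}. Taking expected values gives
$\PR[|P(g^*)|>t]\le Ct^{-\alpha/n}$. Given the first stage, $P(g^*)$ is also a
polynomial of degree $n$ in the coefficients of the second.
Theorem~\ref{thm:sharp} and Fatou's lemma give the matching lower bound.

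It remains to compute the expected value for $|\bk|<\alpha$. During the first
stage, $\varphi_\bk$ is dominated by $CR_{\tau^*}^{|\bk|}$ and so is a closable
martingale. At time $\tau^*$ there are two clusters. Their total weights, in
the normalization of $\kappa$, are $\frac\kappa2-4$ and $\frac\kappa2$. The
replacement process starts with the same two total weights, interchanged. Only
their product enters $\sV$, so by Section~\ref{sec:vir} its own $\varphi_\bk$
starts from the value at which the first stage ends. This martingale is also
closable, and it ends at $P_\bk(g^*)$. The integrability hypothesis in
\cite[Theorem 2]{KK} is thus settled.

\begin{thm}\label{thm:dual}
Let $0<\kappa<4$ and let $P$ have degree $n\ge2$. For both processes of the
duality setup, the tail of $P$ at the final time is of order $t^{-\alpha/n}$.
Each expected value exists if and only if $\kappa<8/(n+1)$. In that case the
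two are equal and are given by \eqref{eq:KK}, whether or not $\kappa$ is
rational.
\end{thm}

\section{Enough martingales to find the law}

For a fixed $\kappa$, only finitely many monomials have an expected value. One
may still hope that the whole family of local martingales determines the law of
the hull. This is false.

Take an irrational $\kappa\in(8/3,4)$ and three distinct points. From left to
right, give them the weights
\[
\big(-\tfrac\kappa2,\ \tfrac{3\kappa}2-6,\ 2\big)\qquad\text{or}\qquad
\big(2,\ \tfrac{3\kappa^*}2-6,\ -\tfrac{\kappa^*}2\big).
\]
The first choice defines an admissible SLE${}_\kappa$ from the right end. The
second defines an admissible SLE${}_{\kappa^*}$ from the left end. The second
triple is $-4/\kappa$ times the first, so the two processes have the same
operators $\sL_{-k}$. But by Theorem~\ref{thm:sharp} their capacities have
different tail exponents. With Lemma~\ref{lem:span}, we get the following.

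\begin{prop}\label{prop:counter}
There are two admissible SLEs that share all the local martingales
$\varphi_\bk$, with the same initial values and the same final polynomials
$P_\bk$, such that the $P_\bk$ span all polynomials and the final hulls have
different laws.
\end{prop}

We now show that the law of the capacity is all that is missing. The idea is to
replace the constant $1$ in \eqref{eq:KK} by $e^{-\lambda f_{-2}}$ with
$\lambda>0$. For example, $b_{1,2}=4f_{-3}$, and the simplest nontrivial
identity will be
\[
-4\lambda\,\EX[g_{-3}\,e^{-\lambda g_{-2}}]
=\sum_ix_i^2\frac{\partial}{\partial x_i}\,\EX[e^{-\lambda g_{-2}}].
\]
In this section, the first order part of $\Lin_{-k}$ means the derivative at
$\eps=0$ along the path $x_i\mapsto\phi(x_i)$, where
\[
\phi(z)=z+\eps z^{k+1},\qquad k\ge0 .
\]
Its existence is part of what we prove. We need the first variation of the
Loewner map under $\phi$.

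\begin{lem}\label{lem:var}
Let $K$ be a hull in the disc $|z|\le R$, with map $g=g_K$, and let $|\eps|R^k$
be small enough. Then $h=g_{\phi(K)}\circ\phi\circ g^{-1}$ extends analytically
to $|w|<90R$. With $a_k,b_k$ evaluated at $f=g$, and uniformly in $K$,
\begin{align*}
h(w)&=w+\eps a_k(w)+O(\eps^2R^{2k+1})&&(|w|\le10R),\\
g_{\phi(K)}(z)&=g(z)+\eps b_k(z)+O(\eps^2R^{2k+1})&&(|z|\ge20R).
\end{align*}
\end{lem}

\begin{proof}
By scaling take $R=1$, so that $|g(z)-z|\le3$ \cite[Section 3.4]{L}. The
extension of $h$ is by Schwarz reflection. The function
$\chi=g_{\phi(K)}\circ g^{-1}-\mathrm{id}$ is analytic and uniformly bounded on
$|w|>6$, and vanishes at $\infty$. On $7<|w|<90$ we have
\[
\omega:=g\circ\phi\circ g^{-1}=\mathrm{id}+\eps v+O(\eps^2),
\qquad v=(z^{k+1}g')\circ g^{-1}.
\]
Since $h=\omega+\chi\circ\omega$,
\[
(h-\mathrm{id})-\chi=(\omega-\mathrm{id})+(\chi\circ\omega-\chi).
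\]
The left side is the splitting of a Laurent series into nonnegative and
negative powers. The right side is $O(\eps)$, so Cauchy's formula gives
$\chi=O(\eps)$ on $|w|\ge8$. The right side is then $\eps v+O(\eps^2)$ on
$9\le|w|\le80$. Apply Cauchy's formula again. As the polynomial part of $v$ is
$a_k$, both claims follow.
\end{proof}

Next we recall how SLE transforms under $\phi$. Put $L=|\eps|^{-1/(k+3)}$, and
stop the process when its hull leaves the disc $B_L=\{|z|\le L\}$. Let $h_t$ be
the map of Lemma~\ref{lem:var} for $K_t$, and let
\[
G_t=\prod_{i<j}\bigg(\frac{(h_t(X^i_t)-h_t(X^j_t))^2}
{h_t'(X^i_t)\,h_t'(X^j_t)\,(X^i_t-X^j_t)^2}\bigg)^{\rho_i\rho_j/4\kappa}
\exp\Big(-\frac c6\int_0^tSh_s(X^0_s)\,\ud s\Big).
\]
Each factor in the product extends smoothly, with value $1$, to $X^i=X^j$.

The process $G$ has no drift. Indeed, up to a constant, it is the restriction
martingale of \cite[Section 5]{LSW} times the ratio of the
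SLE${}_\kappa(\underline\rho)$ densities of \cite{SW} for $\phi(K_t)$ and for
$K_t$. The vanishing of the drift is an identity between It\^o coefficients. It
holds whenever $X^0\ne X^1$, and hence at almost all times. For small $\eps$,
Lemma~\ref{lem:var} shows that $G$ is bounded.

Under the measure weighted by $G/G_0$, Girsanov's theorem gives
\[
\ud h_t(X^0_t)=\sqrt\kappa\,h_t'(X^0_t)\,\ud B_t
+h_t'(X^0_t)^2\sum_{i\ge1}\frac{\rho_i\,\ud t}{h_t(X^0_t)-h_t(X^i_t)} .
\]
The capacity of $\phi(K_t)$ grows at rate $2h_t'(X^0_t)^2$. By uniqueness in
law, $\phi(K_t)$ is a time change of the same SLE started from $\phi(\bx)$,
where $\bx=(x_0,\dots,x_M)$. So for $F=Pe^{-\lambda f_{-2}}$, with $P$ a
polynomial,
\begin{equation}\label{eq:cov}
G_0\,\EX_{\phi(\bx)}\big[F(g_\tau);\,K_\tau\subset\phi(B_L)\big]
=\EX_\bx\big[G_\tau F(g_{\phi(K_\tau)});\,K_\tau\subset B_L\big].
\end{equation}

We expand \eqref{eq:cov} to first order. By Lemma~\ref{lem:size},
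$\EX[R_\tau^pe^{-2\lambda\tau}]$ is finite for every $p$, locally uniformly in
$\bx$. Hulls that leave $B_{L/2}$ thus contribute only $O(\eps^2)$ to the
expected value of any polynomial times $e^{-\lambda f_{-2}}$.

On the left of \eqref{eq:cov}, $G_0=1+\eps\Lin_{-k}1+O(\eps^2)$. On the right,
the product in $G_\tau$ equals $1$, because all the points have merged. The
Loewner equation gives $\partial_tSg_t=-12(g_t')^2/(g_t-X^0_t)^4$, so that
\[
\partial_t\Res_zz^{k+1}Sg_t=-2a_k'''(X^0_t).
\]
Let $R\in[1,L]$ be the smallest radius of a disc about $0$ containing $K_\tau$
and $\bx$. By Lemma~\ref{lem:var},
\[
G_\tau=1+\eps\,\frac c{12}\Res_zz^{k+1}Sg_\tau+O(\eps^2R^{2k}).
\]
The same lemma shows that the coefficient of $z^{1-m}$ in $g_{\phi(K_\tau)}$ is
$g_{-m}(\tau)+\eps b_{k,m}+O(\eps^2R^{2k+m})$. Our choice of $L$ makes
$|\eps|R^{k+2}\le1$, so the change in the capacity is bounded. Therefore, for
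some $p$,
\[
G_\tau F(g_{\phi(K_\tau)})=F(g_\tau)+\eps\,(\Lfin_{-k}F)(g_\tau)
+O(\eps^2R^pe^{-2\lambda\tau}).
\]
Comparing the two sides of \eqref{eq:cov} yields the Ward identity
\begin{equation}\label{eq:ward}
\EX_\bx\big[(\Lfin_{-k}F)(g_\tau)\big]=\Lin_{-k}\,\EX_\bx[F(g_\tau)].
\end{equation}
It can be iterated, since $\Lfin_{-k}F$ has the same form as $F$.

Unlike the constant $1$, the new vector generates everything for every
$\kappa$. The definition of $b_k$ shows that $b_{k,2}$ is $2(k+1)f_{-k-2}$ plus
a polynomial in the lower coefficients. So the $b_{k,2}$, $k\ge0$, generate the
polynomial ring. We have
\[
\Lfin_{-k}\big(Pe^{-\lambda f_{-2}}\big)
=\big(-\lambda b_{k,2}P+\Lfin_{-k}P\big)e^{-\lambda f_{-2}},
\]
and the second term in the bracket has lower degree than the first. By
induction on the degree, the functions $\Lfin_\bk e^{-\lambda f_{-2}}$ span all
the $Pe^{-\lambda f_{-2}}$.

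Finally, the numbers $\EX[P(g_\tau)e^{-2\lambda\tau}]$, $\lambda>0$, determine
the law of $K_\tau$. By uniqueness of Laplace transforms they determine
$\EX[P(g_\tau);\tau\le T]$ for every $T$. Write
\[
g_\tau^{-1}(w)=w-\int\frac{m(\ud x)}{w-x}.
\]
Here $m$ is a positive measure of mass $2\tau$, supported in
$[-CR_\tau,CR_\tau]$ \cite[Section 3.4]{L}. Its moments are polynomials in the
coefficients of $g_\tau$. So we know all moments of the finite measure
$\EX[m^{\otimes j};\tau\le T]$ on $\mathbb R^j$. By the second bound in
Lemma~\ref{lem:size}, this measure has an exponential moment, and is thus
determined. For bounded continuous test functions, the integrals against $m$
are bounded on $\{\tau\le T\}$, and we now know their joint moments on this
event. This fixes the law of $m$, and so that of $K_\tau$.

\begin{thm}\label{thm:law}
For every admissible SLE with $0<\kappa<8$, every $\lambda>0$ and every word
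$\bk$,
\[
\EX_\bx\Big[\big(\Lfin_\bk e^{-\lambda f_{-2}}\big)(g_\tau)\Big]
=\Lin_\bk\;\EX_\bx\big[e^{-\lambda g_{-2}(\tau)}\big].
\]
These identities give $\EX_\bx[P(g_\tau)e^{-\lambda g_{-2}(\tau)}]$ for every
polynomial $P$, and they determine the law of $K_\tau$.

In particular, let two admissible SLEs have the same $c$, and the same numbers
$\rho_i\rho_j/\kappa$ when the points are matched by position. Their final
hulls have the same law for all initial positions if and only if their final
capacities do.
\end{thm}

For chordal SLE the law \eqref{eq:density} is explicit and symmetric in $x$ and
$y$. Theorem~\ref{thm:law} then gives all the weighted moments asked for in
\cite{Ke}. It also recovers the known reversibility of the hull for every
$\kappa<8$, which was the aim of the algebraic approach.

\section{Conclusions}

As a statement about ordinary expected values, the moment formula of \cite{KK}
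is valid precisely for $\kappa<8/(n+1)$, in both setups and with no arithmetic
condition on $\kappa$. The polynomial martingales cannot distinguish all hull
laws. Once the vacuum is replaced by an exponential of the capacity, the same
Virasoro operators give the complete law of an admissible SLE hull.

Two points remain open when there are more than two marked points. We have no
closed formula for the law of the capacity, which is the input to
Theorem~\ref{thm:law}. We have also not proved the meromorphic continuation of
Theorem~\ref{thm:cond} in that case.

\end{document}
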